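\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\LV}{LV}
\DeclareMathOperator{\LCJ}{LCJ}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\title{The sizes of jumps of mappings of bounded Lipschitz variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

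\begin{document}

\begin{abstract}
D.~Stolyarov and A.~Tyulenev showed that a discontinuous mapping of an interval into $\ell_2$ may have infinite variation although its composition with every Lipschitz function has finite variation. We determine exactly how large the jumps of such a mapping can be. A non-increasing sequence $\{a_n\}$ occurs as a sequence of jumps in $\ell_2$ if and only if $\sum a_n\sqrt{\log\log n/\log n}$ converges, and it occurs in some metric space if and only if $\sum a_n/\log n$ converges. In $\ell_2$, the underlying inequality has the asymptotically sharp constant $\pi^{-1/2}$. In $\R^d$, we obtain a two-sided estimate that is uniform in both the dimension and the sequence.
\end{abstract}
\maketitle

\section{Introduction}
The idea of testing a metric-valued mapping with real Lipschitz functions goes back to L.~Ambrosio~\cite{Amb}. Let $\X=(\X,\rho)$ be a metric space, let $\gamma\colon[0,1]\to\X$, and let $\V_\gamma$ be the classical total variation of $\gamma$. The \emph{Lipschitz variation} of $\gamma$ is
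\[
\LV_\gamma=\sup\{\V_{f\circ\gamma}\mid f\colon \X\to\R\text{ is $1$-Lipschitz}\}.
\]
R.~Oleinik and A.~Tyulenev~\cite{OT} proved that $\LV_\gamma=\V_\gamma$ for continuous $\gamma$; see also the work of V.~Bakhtin~\cite{Bak}. To measure the failure of this identity in the presence of jumps, D.~Stolyarov and A.~Tyulenev~\cite{ST} introduced the number $\LCJ(\X)$, the infimum of $\LV_\gamma/\V_\gamma$ over all $\gamma$ with $0<\V_\gamma<\infty$. They showed that
\begin{equation}\label{STbound}
d^{-\frac12}\lesssim\LCJ(\R^d)\lesssim d^{-\frac12}(\log d)^{\frac12},\qquad d>1,
\end{equation}
asked about the gap between these bounds, and deduced that $\LCJ$ vanishes for all infinite dimensional Banach spaces. Throughout the paper, the constants in $\lesssim$ and $\asymp$ are absolute. A dual description of $\LCJ$ by random Lipschitz functions is given in~\cite{St}.

More is known under other names. The number $1/\LCJ(\X)$ is the Lipschitz $1$-summing norm of the identity of $\X$ in the sense of J.~Farmer and W.~Johnson. By Theorem~2 in~\cite{FJ}, for a linear operator this norm equals the usual $1$-summing norm. Together with Y.~Gordon's computation~\cite{Gor}, this already closes the gap in~\eqref{STbound}:
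\begin{equation}\label{exact}
\LCJ(\R^d)=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d+1)/2)}\sim\sqrt{\frac{2}{\pi d}}.
\end{equation}
For an $n$-point space, J.~Bourgain's embedding~\cite{Bou} gives $\LCJ\gtrsim1/\log n$. For $n$ points of $\ell_2$, J.~Matou\v sek and Yu.~Rabinovich~\cite{MR} obtained, in the language of dominated $\ell_1$ metrics, the bound $\LCJ\gtrsim1/\sqrt{\log n}$, and showed that it is essentially tight.

These results concern the worst ratio of the two variations. They do not say which jumps a mapping with $\LV_\gamma<\infty$ may have. Our goal is to find the least Lipschitz variation for \emph{every} prescribed sequence of jumps.

\begin{Def}
Let $a=\{a_n\}_{n\geq1}$ be a finite or infinite non-increasing sequence of positive numbers. We denote by $\Lambda_\X(a)$ the infimum of $\LV_\gamma$ over all $\gamma\colon[0,1]\to\X$ for which there are non-overlapping intervals $[s_n,t_n]\subset[0,1]$, placed in any order, with $\rho(\gamma(s_n),\gamma(t_n))=a_n$.
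\end{Def}

The answer involves the non-increasing weight
\[
w(t)=\sqrt{\frac{\log\log t}{\pi\log t}}\quad\text{for } t\geq16,\qquad w(t)=w(16)\quad\text{for } 1\leq t<16.
\]
Here is the \emph{first main result}.

\begin{Th}\label{ThHilbert}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for all sequences $a$,
\[
(1-\eps)\sum_n a_nw(n)-C_\eps a_1\leq\Lambda_{\ell_2}(a)\leq(1+\eps)\sum_n a_nw(n)+C_\eps a_1.
\]
The upper bound remains true with any infinite dimensional Banach space in place of $\ell_2$.
\end{Th}

For instance, the least Lipschitz variation of a mapping into $\ell_2$ with $N$ unit jumps is $(1+o(1))Nw(N)$. The \emph{second main result} is the finite dimensional version.

\begin{Th}\label{ThRd}
For all $d\geq1$ and all sequences $a$,
\[
\Lambda_{\R^d}(a)\asymp\sum_n a_n\max\big(d^{-\frac12},w(n)\big).
\]
\end{Th}

All our upper bounds are delivered by step mappings whose consecutive jumps are exactly $a_1,a_2,\ldots$ Hence \eqref{STbound}, without the logarithm, is the case of many equal jumps in Theorem~\ref{ThRd}. The \emph{third main result} makes no assumption on the space.

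\begin{Th}\label{ThMetric}
For every metric space $\X$ and every sequence $a$,
\[
\Lambda_\X(a)\gtrsim\sum_n\frac{a_n}{\log(n+1)}.
\]
The reverse inequality holds for $\X=c_0$.
\end{Th}

A.~Dvoretzky and C.~Rogers~\cite{DR} proved that every square summable positive sequence is the sequence of norms of an unconditionally convergent series in any infinite dimensional Banach space; in $\ell_2$, no other sequence is. By the uniform boundedness principle, our results give the following counterpart, in which Lipschitz functions replace linear functionals.

\begin{Cor}
Given an infinite sequence $a$, consider sequences of points $z_0,z_1,\ldots$ such that $\rho(z_n,z_{n-1})=a_n$ and $\sum_n|f(z_n)-f(z_{n-1})|<\infty$ for every Lipschitz function $f$.
\begin{enumerate}[\upshape 1.]
\item Such points exist in $\ell_2$ if and only if $\sum_n a_nw(n)<\infty$. In this case, they exist in every infinite dimensional Banach space.
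\item Such points exist in some metric space if and only if $\sum_n a_n/\log(n+1)<\infty$.
\end{enumerate}
\end{Cor}

Thus, jumps $a_n\asymp n^{-1}(\log n)^{-1/2}(\log\log n)^{-\alpha}$ are compatible with $\LV_\gamma<\infty$ in $\ell_2$ exactly when $\alpha>3/2$, and the jumps $a_n=1/n$ are compatible with it in no metric space. The bounds of~\cite{MR} and~\cite{Bou} only say that $a_1+\dots+a_N$ is $O(\sqrt{\log N})$ and $O(\log N)$, respectively. This excludes neither $\alpha=0$ nor the harmonic sequence.

The upper bounds are elaborations of two known examples: antipodal points of a sphere, as in~\cite{ST}, and expanders, as in~\cite{LLR}. The difficulty lies in the lower bounds, where one function has to catch jumps of all sizes at once. The contributions of different scales need not add up, as the Laakso example in~\cite{ST} shows. We therefore sort the jumps by their \emph{density}, that is, by the total length of nearby jumps per unit radius. Jumps of very different densities do contribute additively. For jumps of density at most $M$, we prove estimates in which $M$ plays the role of the number of points.

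Two questions remain open here. We do not find the best constants in Theorems~\ref{ThRd} and~\ref{ThMetric}. For $\ell_p$ with $1\leq p<\infty$, $p\ne2$, we only place $\Lambda_{\ell_p}(a)$ between the sums in Theorems~\ref{ThMetric} and~\ref{ThHilbert}.

Section~\ref{S2} collects the tools, and Section~\ref{S3} contains all the upper bounds. Jumps of bounded density are treated in Section~\ref{S4} for Hilbert space and in Section~\ref{S5} for general spaces. The lower bounds are derived in Section~\ref{S6}.

\section{Preliminaries and notation}\label{S2}

\subsection{Systems of pairs}
We write $B_r(x)$ for a closed ball and call $B_{3r}(x)$ its triple. Every finite family of balls has a \emph{Vitali subfamily}: its members are disjoint, and every ball of the family meets a member of at least the same radius. In particular, every ball of the family lies in the triple of a member.

A \emph{system} is a family $P=\{(x_n,y_n)\}_n$ of pairs of points, with repetitions allowed, whose lengths $a_n=\rho(x_n,y_n)$ are positive. We identify subsystems with sets of indices and put
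\[
\V(P)=\sum_n a_n,\qquad \LV(P)=\sup\Big\{\sum_n|f(x_n)-f(y_n)|\;\Big|\;f\text{ is $1$-Lipschitz}\Big\}.
\]
By McShane's extension theorem, it suffices to define $f$ on the endpoints $x_n,y_n$. The pairs $(\gamma(s_n),\gamma(t_n))$ corresponding to non-overlapping intervals form a system with $\LV(P)\leq\LV_\gamma$. So it is enough to prove the lower bounds for finite systems.

\begin{Def}
For a finite system $P$, set
\[
\mu_P=\sum_n a_n(\delta_{x_n}+\delta_{y_n}),\qquad s(P)=\log\frac{2\V(P)}{\min_n a_n}.
\]
We say that $P$ has \emph{density at most $M$} if $\mu_P(B_R(u))\leq MR$ for all $n$, all $u\in\{x_n,y_n\}$, and all $R\geq a_n$.
\end{Def}

Note that $P$ has at most $e^{s(P)}$ endpoints.

\subsection{Random Lipschitz functions}
We use two known constructions. The first is Bourgain's theorem in the form given by its proof.

\begin{Prop}[\cite{Bou}; see also~\cite{LLR,MR}]\label{Bourgain}
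On every metric space with $n\geq2$ points there is a random $1$-Lipschitz function $f$ with $\E|f(x)-f(y)|\gtrsim\rho(x,y)/\log n$ for all $x,y$.
\end{Prop}

Consequently, every system of $N$ pairs satisfies
\begin{equation}\label{crude}
\V(P)\lesssim\log(N+1)\LV(P).
\end{equation}

\begin{Prop}\label{OneScale}
Let $\mu$ be a measure of full support on a finite metric space, and let $r>0$. There is a random $1$-Lipschitz function $f_r$ with values in $[0,r/64]$ such that
\[
\E|f_r(x)-f_r(y)|\gtrsim\frac{r}{1+\theta}\quad\text{whenever}\quad\rho(x,y)\geq r\quad\text{and}\quad\frac{\mu(B_r(y))}{\mu(B_{r/8}(y))}\leq e^\theta.
\]
\end{Prop}

Indeed, Theorem~4 in~\cite{CNR}, which builds on~\cite{MN}, provides a random nonempty set $Z$ such that, for $0<\lambda\leq1/8$ and $\rho(x,y)\geq r$,
\[
\mathbb P\big(x\in Z,\ \dist(y,Z)\geq\lambda r\big)\geq\frac14\Big(\frac{\mu(B_{5r/8}(y))}{\mu(B_{r/8}(y))}\Big)^{-8\lambda}.
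\]
Take $f_r=\min(\dist(\cdot,Z),r/64)$ and $\lambda=1/(64(1+\theta))$.

\subsection{Concentration}
The letter $G$ denotes a standard Gaussian vector in a Euclidean space. For Lipschitz functions $F$ and bounded Lipschitz vector fields $b$, we have the Poincar\'e inequality and the integration by parts formula
\[
\E|F(G)-\E F(G)|^2\leq\E|\nabla F(G)|^2,\qquad \E\scal{G}{b(G)}=\E\operatorname{div}b(G).
\]
If $\xi$ is uniformly distributed on $S^{k-1}$ and $F$ is $1$-Lipschitz on the sphere with median $c$, then L\'evy's isoperimetric inequality says that $|F(\xi)-c|$ is stochastically dominated by $|\arcsin\xi_1|$. Hence
\begin{equation}\label{Levy}
\tfrac12\E|F(\xi)-F(-\xi)|\leq\E|\arcsin\xi_1|=(1+o(1))\sqrt{\frac2{\pi k}},\qquad k\to\infty.
\end{equation}
See~\cite{Led} for the Poincar\'e and isoperimetric inequalities.

\subsection{Gluing two Lipschitz functions}
The next lemma changes a function $f$ slightly so that it copies the increments of another function on a family of small sets. Perturbing Lipschitz functions by an infimum over chains is a familiar device; compare~\cite{Bate}. We write $\osc f=\max f-\min f$.

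\begin{Lm}\label{Glue}
Let $f$ and $g$ be $1$-Lipschitz functions on a finite metric space, and let $\QQ$ be a family of its subsets. Let $\sigma(u,R)$ be the sum of the diameters of the sets $Q\in\QQ$ that meet $B_R(u)$. There is a $1$-Lipschitz function $h\leq f$ such that $h-g$ is constant on each $Q\in\QQ$, $\osc h\leq\osc f+\osc g$, and the following holds at every point $u$.
\begin{enumerate}[\upshape (a)]
\item If $R\geq\osc f+\osc g$, then $h(u)\geq f(u)-2\sigma(u,R)$.
\item If $0<\eta\leq\frac12$, $f$ is $(1-2\eta)$-Lipschitz, and $\sigma(u,R)\leq\eta R$ for all $R\geq r$, then $h(u)\geq f(u)-2\eta r$.
\end{enumerate}
\end{Lm}

\begin{proof}
Give a link $(z,z')$ the price $g(z')-g(z)$ if some $Q\in\QQ$ contains both $z$ and $z'$, and the price $\rho(z,z')$ otherwise. In both cases, the price lies between $g(z')-g(z)$ and $\rho(z,z')$. Let $h(u)$ be the infimum, over all chains $z_0,\ldots,z_k=u$ with $k\geq0$, of $f(z_0)$ plus the total price of the links. Then $\min f-\osc g\leq h\leq f$. Moreover, $h(z')-h(z)$ does not exceed the price of $(z,z')$. Thus $h$ is $1$-Lipschitz, and $h-g$ is constant on each $Q$.

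If two links of a chain lie in the same $Q$, we may replace them and everything between them by one link, without raising the price. So we consider only chains with at most one link in each $Q$. A link in $Q$ costs at least its length minus $2\diam Q$. Therefore, a chain in which every link has an end in $B_R(u)$ costs at least its length minus $2\sigma(u,R)$.

In case (a), this gives the required bound for chains contained in $B_R(u)$. Any other chain is cut at its last point outside $B_R(u)$. The first part costs at least $-\osc g$, the second costs at least $R-2\sigma(u,R)$, and $f(z_0)\geq f(u)-\osc f$. This proves (a).

In case (b), a chain of length $l$ lies in $B_{l+r}(u)$. So it costs at least $(1-2\eta)l-2\eta r$, while $f(z_0)\geq f(u)-(1-2\eta)l$.
\end{proof}

\section{How well can the jumps be hidden?}\label{S3}

Let $X$ be a Banach space of dimension at least two. An \emph{$(m,\beta)$-pattern} in $X$ consists of at most $m$ pairs $(u_i,v_i)$ of length one, all contained in a set of diameter one, and probability weights $p_i$ such that
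\[
\sum_ip_i|f(u_i)-f(v_i)|\leq\beta\qquad\text{for every $1$-Lipschitz } f.
\]

\begin{Lm}\label{Walk}
Let $k_0\geq10$. Assume $X$ contains an $(m_k,\beta_k)$-pattern for each $k\geq k_0$, where the integers $m_k$ do not decrease. Put $n_k=2^km_k$. Then, for every sequence $a$,
\begin{equation}\label{WalkBound}
\Lambda_X(a)\leq n_{k_0}a_1+\sum_{k\geq k_0}\Big((\beta_k+Ck^{-2})\sum_{n_k\leq n<n_{k+1}}a_n+Ck^42^{-k}\sum_{n\leq n_k}a_n\Big),
\end{equation}
where $C$ is an absolute constant.
\end{Lm}

\begin{proof}
We may assume that $\beta_k\leq1$ and that the right hand side is finite. We construct a walk $z_0,z_1,\ldots$ with steps $\|z_n-z_{n-1}\|=a_n$.

Spheres in $X$ are connected. Hence a vector $v$ is a sum of two vectors of norms $b$ and $b'$ whenever $|b-b'|\leq\|v\|\leq b+b'$. Splitting $v$ first into two unit vectors, we see that any displacement of norm at most $2$ can be made in four steps of any prescribed lengths in $[\frac12,1]$.

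Fix $k$, take the $k$-th pattern, and set $q_i=\lceil k^2m_kp_i\rceil$ and $N_k=\sum_i(q_i+4)$. Then $k^2m_k\leq N_k\leq(k^2+5)m_k$. Divide the indices $n_k\leq n<n_{k+1}$ into the classes
\[
(1-k^{-2})^{j+1}<a_n/a_{n_k}\leq(1-k^{-2})^j,\qquad j=0,1,\ldots
\]
Cut each class into groups of $N_k$ consecutive indices and a remainder of fewer than $N_k$ indices. The steps in the remainders, and those with $n<n_{k_0}$, are made in arbitrary directions. For a given $k$, the remainders have total length at most
\[
k^2N_ka_{n_k}\lesssim k^42^{-k}n_ka_{n_k}\leq k^42^{-k}\sum_{n\leq n_k}a_n.
\]

Consider a group. After scaling, its lengths lie in $[1-k^{-2},1]$. Translate the pattern so that $u_1$ is the current position. For each $i$ in turn, go to $u_i$ in four steps, and then make $q_i$ steps in the alternating directions $v_i-u_i$ and $u_i-v_i$. Since the lengths are monotone, these steps end alternately within $k^{-2}$ of $v_i$ and of $u_i$. In particular, the next point $u_{i+1}$ is at distance at most $2$ and can be reached. The variation of a $1$-Lipschitz function $f$ over the group is at most
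\[
\sum_i\Big(4+q_i\big(|f(u_i)-f(v_i)|+2k^{-2}\big)\Big)\leq k^2m_k\beta_k+5m_k+2k^{-2}N_k\leq(\beta_k+7k^{-2})N_k,
\]
whereas the total length of the group is at least $(1-k^{-2})N_k$. Thus $\sum_n|f(z_n)-f(z_{n-1})|$ is bounded by the right hand side of~\eqref{WalkBound}.

If the walk is infinite, it converges. Indeed, $f(z_n)$ converges for each Lipschitz $f$. There is no uniformly separated subsequence, since the distance to its even-numbered terms would oscillate. Hence some subsequence has a limit $z$, and the choice $f=\|\cdot-z\|$ shows that $z_n\to z$. Let $\gamma$ equal $z_n$ on $[1-2^{-n},1-2^{-n-1})$, and let it equal the limit, or the last point, of the walk on the rest of $[0,1]$. Then $\V_{f\circ\gamma}=\sum_n|f(z_n)-f(z_{n-1})|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{ThHilbert} and~\ref{ThRd}]
Let $X$ be infinite dimensional. Put $\delta=(\sqrt k\log k)^{-1}$ and $m_k=\lceil(3/\delta)^k\rceil$. By Dvoretzky's theorem (see~\cite{DJT}), some $k$-dimensional subspace of $X$ has a Euclidean norm with $(1-\delta)|x|\leq\|x\|\leq|x|$. Take a $\delta$-net $\{e_i\}$ of its Euclidean unit sphere with at most $m_k$ points. Let $p_i$ be the normalized measures of the Voronoi cells, and let $u_i=-v_i=e_i/(2\|e_i\|)$. We have $\|u_i-\xi/2\|\leq\delta$ for $\xi$ in the $i$-th cell. Applying~\eqref{Levy} to $F(\xi)=2f(\xi/2)$, we obtain a pattern with
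\[
\beta_k=\E|\arcsin\xi_1|+2\delta=(1+o(1))\sqrt{\frac{2}{\pi k}}.
\]
Since $\log n_k\sim\frac12k\log k$, it follows that $\beta_k+Ck^{-2}=(1+o(1))w(n)$ for $n_k\leq n<n_{k+1}$. Also, $\sum_{n\leq n_k}a_n\lesssim\sqrt k\sum_na_nw(n)$. So~\eqref{WalkBound} with a large $k_0=k_0(\eps)$ gives the upper bound in Theorem~\ref{ThHilbert}.

For $X=\R^d$ with $d\geq10$, take $k_0=10$ and the same $m_k$, but use the pattern of dimension $\min(k,d)$. Then $\beta_k+Ck^{-2}\lesssim\max(d^{-1/2},w(n))$ for $n_k\leq n<n_{k+1}$, as required. For $d<10$, a walk along a line gives $\Lambda_{\R^d}(a)\leq\sum_na_n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThMetric}]
Take a family of $3$-regular expanders with $2^k$ vertices, $k\geq10$. For a $1$-Lipschitz function $f$ on such a graph, the average of $|f(u)-f(v)|$ over all pairs of vertices is bounded by an absolute constant; see~\cite{LLR}. At least half of the pairs are at distance $k/2$ or more. Equip the vertices with the metric $\min(1,\frac2k\dist(u,v))$ and embed them isometrically into $c_0$. The pairs of length one, with equal weights, form a $(4^k,C'/k)$-pattern for an absolute constant $C'$. Now $n_k=8^k$ and $\sum_{n\leq n_k}a_n\lesssim k\sum_na_n/\log(n+1)$, and~\eqref{WalkBound} applies with $k_0=10$.
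\end{proof}

\section{Gaussian method for systems of bounded density}\label{S4}

This section is devoted to the following estimate.

\begin{Prop}\label{PropH}
Let $P$ be a finite system in a Hilbert space. Assume that it has density at most $M$ and that $s(P)\leq\log M\,(\log\log M)^4$. Then
\[
\LV(P)\geq(1-o(1))\,w(M)\V(P)
\]
as $M\to\infty$, uniformly in $P$.
\end{Prop}

We will catch the jumps with a Gaussian linear functional. The first step is to bound its slope between two typical points by the growth of a measure near them. The identity~\eqref{area} below is a relative of the I--MMSE formula~\cite{GSV}; see~\cite{Zad} for a use of that formula in the study of Gaussian suprema. We interpret $B_0(u)$ as $\{u\}$ and $B_\infty(u)$ as the whole space.

\begin{Lm}\label{Slope}
Let $L$ be sufficiently large, $K=(\log L)^6$, and $T=\frac12\log L-2\log K$. Let $p$ be a probability measure on a finite subset $S$ of a Euclidean space, with $p(z)\geq e^{-L}$ for all $z\in S$. Given $0=r_0<r_1<\dots<r_m=\infty$, put
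\[
D_j(u)=2+\log\frac{p(B_{Lr_j}(u))}{p(B_{r_{j-1}/L}(u))},\qquad u\in S,\quad 1\leq j\leq m.
\]
There are random variables $\Xi_u\geq0$, $u\in S$, such that $\E\Xi_u^2\lesssim mL/K^2$ and
\[
\frac{|\scal{G}{y-x}|}{|y-x|}\leq\sqrt{\frac{\max(D_j(x),D_j(y))}{T}}+\Xi_x+\Xi_y
\]
whenever $x,y\in S$ and $r_{j-1}<|y-x|\leq r_j$.
\end{Lm}

\begin{proof}
{\bf Step 1: a soft maximum.} For $x\in S$ and $t\geq0$, let
\[
\varphi_x(t)=\log\sum_{z\in S}p(z)\exp\Big(t\scal{G}{z-x}-\frac{t^2}2|z-x|^2\Big),\qquad\psi_x(t)=\E\varphi_x(t).
\]
Then $\varphi_x(0)=0$ and $\varphi_x\geq\log p(x)\geq-L$. Let $q_x$ be the probability measure on $S$ proportional to the summands, and put
\[
b=\sum_zq_x(z)(z-x),\qquad v=\sum_zq_x(z)|z-x|^2.
\]
The symbols $\nabla$ and $\operatorname{div}$ refer to the variable $G$. We have $\nabla\varphi_x=tb$, $\operatorname{div}b=t(v-|b|^2)$, and $\partial_t\varphi_x=\scal{G}{b}-tv$. Integration by parts yields
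\begin{equation}\label{area}
\psi_x'(t)=-\frac1t\E|\nabla\varphi_x(t)|^2,\qquad\text{whence}\qquad\int_0^\infty\E|\nabla\varphi_x(t)|^2\frac{dt}t\leq L.
\end{equation}

We also need a local form of this bound. Restricting the sum to $B_{1/t}(x)$ and using Jensen's inequality, we get $\psi_x(t)\geq\log p(B_{1/t}(x))-\frac12$. In the other direction, let $B=B_{L/t}(x)$. The part of the sum over $B$ has expectation $p(B)$. The square root is concave and subadditive, and $\sum_z\sqrt{p(z)}\leq e^{L/2}$, so
\[
e^{\psi_x(t)/2}\leq\E e^{\varphi_x(t)/2}\leq\sqrt{p(B)}+\sum_{z\notin B}\sqrt{p(z)}\,e^{-t^2|z-x|^2/8}\leq\sqrt{p(B)}+e^{L/2-L^2/8}\leq2\sqrt{p(B)}.
\]
Since $\frac12+2\log2<2$, these two estimates and~\eqref{area} give
\begin{equation}\label{localarea}
\int_{1/r_j}^{L/r_{j-1}}\E|\nabla\varphi_x(t)|^2\frac{dt}t\leq D_j(x),\qquad 1\leq j\leq m.
\end{equation}

Finally, let $\Theta$ be the maximum of $|\scal{G}{y-x}|/|y-x|$ over distinct $x,y\in S$. As $S$ has at most $e^L$ points, $\E\Theta^2\lesssim L$. Relative entropy is non-negative, so
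\[
-L\leq\varphi_x(t)=t\scal{G}{b}-\frac{t^2v}2-\sum_zq_x(z)\log\frac{q_x(z)}{p(z)}\leq\Theta\, t\sqrt v-\frac{t^2v}2.
\]
It follows that, for all $x$ and $t$,
\begin{equation}\label{gradient}
|\nabla\varphi_x(t)|\leq t\sqrt v\leq2\Theta+\sqrt{2L}.
\end{equation}

{\bf Step 2: averaging over scales.} Let $r=|y-x|>0$. We have
\[
\varphi_x(t)-\varphi_y(t)=\log\sum_zq_y(z)\exp\Big(t\scal{G}{y-x}-t^2\scal{z-y}{y-x}-\frac{t^2r^2}2\Big).
\]
By Jensen's inequality,
\begin{equation}\label{basic}
\frac{\scal{G}{y-x}}r\leq|\nabla\varphi_y(t)|+\frac{\varphi_x(t)-\varphi_y(t)}{tr}+\frac{tr}2.
\end{equation}
Let $\mathcal A_r$ denote the average over the interval $K\leq tr\leq\sqrt L/K$ with respect to the probability measure $dt/(Tt)$. Put
\[
\beta(x,y)=\mathcal A_r\Big[\frac{\psi_x(t)-\psi_y(t)}{tr}\Big],\qquad Y_{u,r}=\mathcal A_r\Big[\frac{\varphi_u(t)-\psi_u(t)}{tr}\Big].
\]
The function $\beta$ is non-random and antisymmetric. By the Cauchy--Schwarz inequality, for every~$r$,
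\[
|Y_{u,r}|\leq Y_u:=\frac1K\Big(\int_0^\infty|\varphi_u(t)-\psi_u(t)|^2\frac{dt}t\Big)^{\frac12}.
\]
The Poincar\'e inequality and~\eqref{area} imply $\E Y_u^2\leq L/K^2$.

{\bf Step 3: concentration and symmetry.} For $y\in S$ and $1\leq j\leq m$, define
\[
H_{y,j}=\max_x\Big(\frac{\scal{G}{y-x}}r-\beta(x,y)-Y_{x,r}+Y_{y,r}\Big),
\]
where the maximum is over $x\in S$ with $r=|y-x|\in(r_{j-1},r_j]$. If there are no such $x$, put $H_{y,j}=0$. For these $r$, the interval of averaging lies in $[1/r_j,L/r_{j-1}]$. Hence~\eqref{basic} gives
\[
H_{y,j}\leq\Big(\frac1T\int_{1/r_j}^{L/r_{j-1}}|\nabla\varphi_y(t)|^2\frac{dt}t\Big)^{\frac12}+\frac{\sqrt L}K,
\]
and $\E H_{y,j}\leq\sqrt{D_j(y)/T}+\sqrt L/K$ by~\eqref{localarea}. By~\eqref{gradient}, $|\nabla H_{y,j}|\leq1+2(2\Theta+\sqrt{2L})/K$ almost everywhere. So the variance of $H_{y,j}$ is $O(L/K^2)$. Consequently, the variables
\[
Z_u=Z_u(G)=\max_j|H_{u,j}-\E H_{u,j}|+Y_u+\frac{\sqrt L}K
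\]
satisfy $\E Z_u^2\lesssim mL/K^2$. For $r\in(r_{j-1},r_j]$ and every value of $G$,
\[
\frac{\scal{G}{y-x}}r\leq\beta(x,y)+\sqrt{D_j(y)/T}+Z_x(G)+Z_y(G).
\]
Replacing $(x,y,G)$ by $(y,x,-G)$ preserves the left hand side and changes the sign of $\beta$. We use whichever of the two inequalities has a non-positive $\beta$-term, and set $\Xi_u=Z_u(G)+Z_u(-G)$. The resulting bound is symmetric in $x$ and $y$, so it holds for the absolute value as well.
\end{proof}

The density assumption bounds the measures of balls from above. Lemma~\ref{Slope} also needs a lower bound, which is available only up to a certain radius. We will show that longer distances may be ignored. The tool is the classical criterion of cyclical monotonicity; see~\cite{ARZ} for its form for Lipschitz functions.

\begin{proof}[Proof of Proposition~\ref{PropH}]
Let $S$ be the set of endpoints, viewed in its linear span, and let $\mu=\mu_P$. Put
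\[
\ell=\log\log M,\qquad L=\ell^4\log M,\qquad\delta=1/\ell,\qquad A=\sqrt{2\log M/\ell}.
\]
Let $R_n$ be the least $R\geq a_n$ such that $\mu(B_R(x_n))\leq\delta R$. It exists by right continuity, and $R_n\leq2\V(P)/\delta$.

{\bf Step 1: short distances.} Apply Lemma~\ref{Slope} to $p=\mu/\mu(S)$ and $r_j=M^{\delta(j-1)}\min_na_n$, $1\leq j<m$, where $m$ is minimal subject to $r_{m-1}\geq2\V(P)/\delta$. Since $s(P)\leq L$, we have $p(z)\geq e^{-L}$ and $m\lesssim\ell^5$. Also, $K\sim\ell^6$ and $T\sim\ell/2$, so $\E\Xi_u^2\lesssim A^2/\ell^2$.

Let $u\in\{x_n,y_n\}$ and $r_{j-1}<R_n$; in particular, $j<m$. Write $\varrho=r_{j-1}/L$. Then
\[
\mu(B_\varrho(u))\geq\frac\delta2\max(a_n,\varrho).
\]
Indeed, if $\varrho\leq2a_n$, the atom at $u$ suffices. Otherwise, $B_\varrho(u)\supset B_{\varrho/2}(x_n)$ and $a_n<\varrho/2<R_n$. On the other hand,
\[
\mu(B_{Lr_j}(u))\leq M\max(a_n,Lr_j)\leq M^{1+\delta}L^2\max(a_n,\varrho),
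\]
where for $j=1$ we have used $r_1\leq a_n$. Thus $D_j(u)\leq(1+o(1))\log M$.

Call an index $n$ \emph{good} if $\Xi_{x_n}$ and $\Xi_{y_n}$ are at most $A/\sqrt\ell$. Each index is good with probability $1-O(1/\ell)$. We have shown that, with a non-random $A'=(1+o(1))A$,
\begin{equation}\label{localLip}
|\scal{G}{u-v}|\leq A'|u-v|
\end{equation}
whenever $n$ and $k$ are good, $u\in\{x_n,y_n\}$, $v\in\{x_k,y_k\}$, and $|u-v|\leq\min(R_n,R_k)$.

{\bf Step 2: cycles.} Fix $G$ and let $A''=(1+8\delta)A'$. We claim that there is an $A''$-Lipschitz function $f$ on $S$ with
\begin{equation}\label{copy}
f(x_n)-f(y_n)=\scal{G}{x_n-y_n}\qquad\text{for all good }n.
\end{equation}
Form a directed multigraph on $S$. Every ordered pair $(u,v)$ of distinct points is an edge of price $A''|u-v|$, called a \emph{gap}. Every good pair gives two more edges, one in each direction, called \emph{jumps}; a jump $(u,v)$ has price $\scal{G}{v-u}$. Suppose no cycle has negative price. Then we may define $f(u)$ as the least price of a path ending at $u$. The increment of $f$ along each edge is at most its price, which proves the claim.

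It suffices to check simple cycles. A cycle running along one pair and back has zero price, so we may assume that each pair is used at most once. Draw the cycle as a closed polygonal line. Let $\Delta$ be its diameter and $l$ the total length of its gaps. Call its jump with index $n$ \emph{isolated} if $R_n<\Delta$.

For an isolated jump, the cycle passes through $x_n$ and leaves $B_{R_n/2}(x_n)$. Follow it from $x_n$ until it reaches the boundary of this ball. The jumps met on the way start in the ball, so their total length is at most $\delta R_n$. For large $M$, the gaps therefore have length at least $R_n/4$ inside the ball. Choose a Vitali subfamily of these balls. The sum of $R_n$ over the chosen indices is at most $4l$, and the corresponding balls $B_{R_n}(x_n)$ cover the points $x_k$ of all isolated jumps. Hence the isolated jumps have total length at most $4\delta l$. By~\eqref{localLip} with $k=n$, their total price is at least $-4\delta A'l$.

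The other jumps, if there are any, cut the cycle into arcs of total length at most $(1+4\delta)l$. The ends of each arc satisfy~\eqref{localLip}, because their distance is at most $\Delta$. The increments of $\scal{G}{\cdot}$ around the cycle sum to zero, so these jumps have total price at least $-(1+4\delta)A'l$. The gaps cost $A''l$. Thus the price of the cycle is non-negative, and the claim follows.

Taking expectations in~\eqref{copy} and using the Cauchy--Schwarz inequality, we obtain
\[
A''\LV(P)\geq\E\sum_{n\text{ good}}|\scal{G}{x_n-y_n}|\geq\Big(\sqrt{2/\pi}-O(\ell^{-\frac12})\Big)\V(P).
\]
It remains to note that $\sqrt{2/\pi}\,/A=w(M)$.
\end{proof}

\section{Systems of bounded density in a general metric space}\label{S5}

\begin{Prop}\label{PropM}
Let $M$ be sufficiently large. Let $P$ be a finite system in a metric space that has density at most $M$ and satisfies $s(P)\leq\frac12\log M\,(\log\log M)^4$. Then
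\[
\V(P)\lesssim\Big(\log M+\sqrt{\frac{s(P)\log M}{\log\log M}}\Big)\LV(P).
\]
\end{Prop}

\begin{proof}
We work on the set of endpoints and write $\mu=\mu_P$, $s=s(P)$. Let $r_n$ be the integer power of two with $r_n\leq a_n<2r_n$, and put
\[
m_n=\max_{u\in\{x_n,y_n\}}\mu(B_{r_n/8}(u)),\qquad m_n'=\mu(B_{3r_n}(x_n)),\qquad\theta_n=\log\frac{m_n'}{m_n}.
\]
Then $r_n\leq m_n\leq m_n'\leq3Mr_n$. Apply Proposition~\ref{OneScale}, taking for $y$ the endpoint at which $m_n$ is attained. With an absolute constant $c>0$, we get
\begin{equation}\label{scale}
\E|f_{r_n}(x_n)-f_{r_n}(y_n)|\geq\frac{ca_n}{1+\theta_n}.
\end{equation}
Fix an absolute constant $\theta_*\geq1$ such that $36e^{-\theta/2}\leq c/(2+2\theta)$ for $\theta\geq\theta_*$. Split $P$ into $P_-=\{n\mid\theta_n<\theta_*\}$ and $P_+=\{n\mid\theta_n\geq\theta_*\}$.

{\bf Slow growth.} We transfer $P_-$ to a Hilbert space. A random $1$-Lipschitz function is a $1$-Lipschitz map into $L_2$. The numbers $r_n$ take $k\lesssim s$ distinct values $r$. Let $F$ be the orthogonal sum of the $k$ maps $k^{-1/2}f_r$ and of the map from Proposition~\ref{Bourgain}. Then
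\[
\frac{\rho(x,y)}{Cs}\leq|F(x)-F(y)|\leq\sqrt2\,\rho(x,y),
\]
and~\eqref{scale} gives $|F(x_n)-F(y_n)|\gtrsim a_n/\sqrt s$ for $n\in P_-$. Let $\widetilde P$ be the image of $P_-$. If $u\in\{x_n,y_n\}$ and $R\geq|F(x_n)-F(y_n)|$, then the preimage of $B_R(F(u))$ lies in $B_{CsR}(u)$, and $CsR\geq a_n$. Hence $\widetilde P$ has density at most $\sqrt2\,CsM\leq M^2$. Moreover, $s(\widetilde P)\leq s+\frac12\log s+O(1)$. So Proposition~\ref{PropH} applies with $M^2$ in place of $M$, and
\[
\V(P_-)\lesssim\sqrt s\,\V(\widetilde P)\lesssim\frac{\sqrt s}{w(M)}\LV(\widetilde P)\lesssim\sqrt{\frac{s\log M}{\log\log M}}\,\LV(P).
\]

{\bf Fast growth.} In the spirit of~\cite{Bou}, we average over a threshold. For $\lambda>0$, let
\[
J_\lambda=\{n\in P_+\mid m_ne^{\theta_n/2}\leq\lambda r_n\leq m_n'\}.
\]
We will show that
\begin{equation}\label{threshold}
\sum_{n\in J_\lambda}\frac{a_n}{\theta_n}\lesssim\LV(P).
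\end{equation}
For each $n\in P_+$, the values of $\log\lambda$ with $n\in J_\lambda$ form a subinterval of $[0,\log(3M)]$ of length $\theta_n/2$. Integrating~\eqref{threshold} then gives $\V(P_+)\lesssim\log M\cdot\LV(P)$ and finishes the proof.

To prove~\eqref{threshold}, we lose a factor of $8$ and keep only the indices in $J_\lambda$ for which $\log_2r_n$ has a given residue modulo $8$. We go through the scales $r$ of these indices in increasing order, starting with the zero function. After the scale $r$, we will have a $1$-Lipschitz function of oscillation at most $r/32$ whose increment on each pair treated so far is at least $ca_n/(2+2\theta_n)$ in absolute value.

Let $g$ be the function obtained before the scale $r$; then $\osc g\leq r/64$. By~\eqref{scale}, some realization $f$ of $f_r$ satisfies
\begin{equation}\label{realization}
\sum_{r_n=r}|f(x_n)-f(y_n)|\geq\sum_{r_n=r}\frac{ca_n}{1+\theta_n}.
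\end{equation}
Accordingly, the required lower bound for the increments is understood after summation over the pairs of each scale, which is all that~\eqref{threshold} needs.

Take the balls $B_{3r_k}(x_k)$ for all previously treated $k$, choose a Vitali subfamily, and let $\QQ$ consist of the triples of its members. Each previously treated pair lies in one set of $\QQ$. Let $r_n=r$ and $u\in\{x_n,y_n\}$. If the triple of a chosen ball meets $B_{r/16}(u)$, then the ball itself lies in $B_{r/8}(u)$, since $r_k\leq r/256$. The chosen balls are disjoint and have measures $m_k'\geq\lambda r_k$, and their triples have diameters at most $18r_k$. Therefore,
\[
\sigma(u,r/16)\leq18m_n/\lambda\leq18a_ne^{-\theta_n/2}.
\]
Let $h$ be given by Lemma~\ref{Glue}. It has the same increments as $g$ on the previously treated pairs, and $\osc h\leq r/32$. By part (a) with $R=r/16$,
\[
0\leq f(u)-h(u)\leq36a_ne^{-\theta_n/2}\leq\frac{ca_n}{2+2\theta_n},\qquad u\in\{x_n,y_n\}.
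\]
So $h$ satisfies~\eqref{realization} with $c/2$ in place of $c$. This completes the induction, and the last function proves~\eqref{threshold}.
\end{proof}

\section{Proof of the lower bounds in Theorems~\ref{ThHilbert}, \ref{ThRd}, and~\ref{ThMetric}}\label{S6}

Let $P$ be a finite system with lengths $a_1\geq a_2\geq\ldots$ We work on its set of endpoints and scale the metric so that $\LV(P)=1$. Write $\omega(n)=w(n)$ in the Hilbert case and $\omega(n)=1/\log(n+1)$ in the general case. Fix $\eps=1/q$, where $q\geq2$ is an integer. We will find $n_0$, depending only on $\eps$, such that
\begin{equation}\label{goal}
\sum_{n\geq n_0}a_n\omega(n)\leq
\begin{cases}
1+O(\eps)&\text{in the Hilbert case},\\
O(1)&\text{in the general case}.
\end{cases}
\end{equation}
Since the omitted terms sum to $O(n_0a_1)$ and $a_1\leq\LV(P)$, this gives the lower bounds in Theorems~\ref{ThHilbert} and~\ref{ThMetric}. In $\R^d$, averaging over linear functionals of norm one also gives $\LV(P)\gtrsim d^{-1/2}\V(P)$, so the lower bound in Theorem~\ref{ThRd} follows as well.

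All the estimates below are valid once $n_0$ is large enough in terms of $\eps$.

\subsection{The density of a jump}
The indices $n\geq n_0$ with $a_n<n^{-1-\eps}$ contribute at most $\eps$ to~\eqref{goal}. Let $I$ be the set of the other indices $n\geq n_0$, and put
\[
\nu=\sum_{n\in I}\frac{a_n}{(\log n)^2}(\delta_{x_n}+\delta_{y_n}),\qquad M_n=\max_{u\in\{x_n,y_n\}}\ \max_{R\geq a_n}\frac{\nu(B_R(u))}R,\quad n\in I.
\]
By~\eqref{crude}, the indices with $2^{j-1}<\log n\leq2^j$ contribute $O(2^{-j})$ to the mass of $\nu$. Hence this mass is at most one, and
\begin{equation}\label{Mn}
M_n\leq1/a_n\leq n^{1+\eps}.
\end{equation}
Suppose $J\subset I$ is nonempty, and $\log n\leq L$ and $M_n\leq\lambda$ for all $n\in J$. Then $\mu_J\leq L^2\nu$. Together with~\eqref{crude} and the definition of $I$, this yields
\begin{equation}\label{sub}
J\text{ has density at most }L^2\lambda,\qquad\V(J)\lesssim L,\qquad s(J)\leq2L.
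\end{equation}

\subsection{Jumps of low density are negligible}
Call $n\in I$ \emph{diffuse} if $\log M_n\leq\log n/(\log\log n)^3$, and \emph{concentrated} otherwise. Let $J$ be the set of diffuse indices with $2^{j-1}<\log n\leq L=2^j$. By~\eqref{sub}, $J$ has density at most $M$, where $\log M=2L/(\log L)^3$, and $s(J)\leq2L$. Since $\log M\,(\log\log M)^4\sim2L\log L$, Propositions~\ref{PropH} and~\ref{PropM} apply. They give
\[
\V(J)\lesssim2^{j/2}j^{-2}\quad\text{in the Hilbert case},\qquad\V(J)\lesssim2^jj^{-2}\quad\text{in the general case}.
\]
In both cases, $\sum_{n\in J}a_n\omega(n)\lesssim j^{-3/2}$. Summing over $2^j\geq\log n_0$, we see that the diffuse indices contribute at most $\eps$ to~\eqref{goal}.

For the concentrated indices, $M_n$ is as large as we wish when $n_0$ is large, and
\begin{equation}\label{conc}
\log n\leq2\log M_n\,(\log\log M_n)^3.
\end{equation}

\subsection{Layers of different density add up}
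Assign to each concentrated index the integer $\lfloor\eps^{-2}\log\log M_n\rfloor$. Some residue class of these integers modulo $q$ carries at most an $\eps$-fraction of the sum of $a_n\omega(n)$ over the concentrated indices. Discard it. The remaining indices form nonempty \emph{layers} $P_1,P_2,\ldots$, numbered in increasing order, each corresponding to a run of $q-1$ consecutive integers. With $\lambda_i=\max_{n\in P_i}M_n$, we have, for $n\in P_i$,
\begin{equation}\label{layers}
\log\lambda_i\leq e^\eps\log M_n,\qquad\text{and}\qquad M_n\geq\lambda_{i-1}^{1+\eps^2}\quad\text{if } i\geq2.
\end{equation}

\begin{Lm}\label{Add}
We have $\sum_i\LV(P_i)\leq1+\eps$.
\end{Lm}

\begin{proof}
Let $i\geq2$, $P_{<i}=P_1\cup\dots\cup P_{i-1}$, $\lambda=\lambda_{i-1}$, and $\lambda'=\lambda^{1+\eps^2}$. We may assume that $\eta=30\lambda/\lambda'\leq\frac12$. By the definition of $M_n$ and~\eqref{layers}, each pair of $P_i$ lies in a ball $B$ whose radius $R'$ satisfies $\nu(B)\geq\lambda'R'$. Let $\QQ$ consist of the triples of a Vitali subfamily of these balls.

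Let $u$ be an endpoint of a pair $n\in P_{<i}$, and let $R\geq a_n$. If the triple of a chosen ball $B$ of radius $R'$ meets $B_R(u)$, then $B\subset B_{R+4R'}(u)$. Since $M_n\leq\lambda$, we get $\lambda'R'\leq\lambda(R+4R')$, and so $R'\leq R$. Thus all such balls lie in $B_{5R}(u)$. They are disjoint, so their radii sum to at most $5\lambda R/\lambda'$. It follows that $\sigma(u,R)\leq\eta R$.

Let $g$ be a function attaining $\LV(P_i)$, and let $f$ be $1-2\eta$ times a function attaining $\LV(P_{<i})$. The function $h$ from Lemma~\ref{Glue} has the same increments as $g$ on $P_i$. By part (b), its increment on a pair $n\in P_{<i}$ differs from that of $f$ by at most $2\eta a_n$. Hence
\[
\LV(P_{<i}\cup P_i)\geq\LV(P_i)+\LV(P_{<i})-4\eta\V(P_{<i}).
\]
By~\eqref{sub} and~\eqref{conc}, $\V(P_{<i})\lesssim(\log\lambda_{i-1})^2$. Summation over $i$ gives
\[
\sum_i\LV(P_i)\leq1+C\sum_i\lambda_i^{-\eps^2}(\log\lambda_i)^2.
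\]
The last term is at most $\eps$, because $\lambda_1$ is large and $\lambda_i\geq2\lambda_{i-1}$.
\end{proof}

\subsection{The contribution of one layer}
Fix $i$ and put
\[
\lambda=\lambda_i,\qquad\ell=\log\log\lambda,\qquad L=2\ell^3\log\lambda,\qquad M=L^2\lambda.
\]
By~\eqref{sub} and~\eqref{conc}, the layer $P_i$ has density at most $M$, and
\[
s(P_i)\leq4\ell^3\log\lambda\leq\tfrac12\log M\,(\log\log M)^4.
\]
The same is true for its subsystems. By~\eqref{Mn} and~\eqref{layers},
\begin{equation}\label{Mvsn}
\log M\leq(1+\eps)\log\lambda\leq e^{3\eps}\log n,\qquad n\in P_i.
\end{equation}

In the Hilbert case, \eqref{Mvsn} implies $w(n)\leq e^{3\eps/2}w(M)$ for $n\in P_i$. Proposition~\ref{PropH} then gives
\[
\sum_{n\in P_i}a_nw(n)\leq(1+O(\eps))\LV(P_i).
\]

In the general case, let $P'$ consist of the indices $n\in P_i$ with $\log n\leq\ell\log\lambda$, and let $P''=P_i\setminus P'$. By~\eqref{sub}, $s(P')\leq2\ell\log\lambda$. Proposition~\ref{PropM} yields
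\[
\V(P')\lesssim\log\lambda\cdot\LV(P_i),\qquad\V(P'')\lesssim\ell\log\lambda\cdot\LV(P_i).
\]
We have $\log n\gtrsim\log\lambda$ on $P'$ by~\eqref{Mvsn}, and $\log n>\ell\log\lambda$ on $P''$. Therefore,
\[
\sum_{n\in P_i}\frac{a_n}{\log(n+1)}\lesssim\LV(P_i).
\]

In either case, we sum over $i$ using Lemma~\ref{Add}. Restoring the discarded residue class multiplies the bound by at most $(1-\eps)^{-1}$. The diffuse indices and the indices outside $I$ add at most $2\eps$. This proves~\eqref{goal}. \qed

\end{document}
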